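\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Comments}
\newtheorem{example}[theorem]{Example}

\newcommand{\indist}{\longrightarrow_{\mathcal{D}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GS}{\mathbb{S}}
\newcommand{\GR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Idn}{\mathbf{1}}

\begin{document}

\title{Stable limits for Markov chains\\ via comparison with independent summands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of El Machkouri, Jakubowski and Voln\'y (arXiv:1808.04329) on stable limits for heavy-tailed functions of a Markov chain whose transition operator is uniformly integrable in $L^2$ and has a spectral gap. The proof rests on one elementary inequality, which compares the characteristic function of a partial sum with that of a sum of independent copies. It needs no Principle of Conditioning, martingales, blocks or perturbation theory.

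The same argument shows that a deterministic centering suffices for every $\alpha\in(0,2)$, and that the spectral gap may be replaced by strong mixing at any rate. For $\alpha=1$ the original statement omits a centering condition and is false without it. We prove it under the necessary and sufficient condition.
\end{abstract}

\noindent{\em MSClassification 2020:} 60F05, 60E07, 60E10, 60J05.

\section{Introduction}

The subject of this note is a theorem of El Machkouri, Jakubowski and Voln\'y \cite[Theorem 3.1]{EJV}. It says that heavy-tailed functions of a stationary Markov chain have the same stable limit as independent summands, if the transition operator $P$ has an $L^2$-spectral gap and is \emph{uniformly integrable in $L^2$} ($2$-U.I.) in the sense of Wu \cite{Wu00}. Earlier theorems of this kind required more smoothing from $P$. Jara, Komorowski and Olla \cite{JKO09} obtained them by martingale approximation and by coupling. Cattiaux and Manou-Abi \cite{CM14} deduced them from limit theorems for mixing sequences, such as those of \cite{DJ89} and \cite{TK10}.

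The proof in \cite{EJV} has four stages. It develops a new form of the Principle of Conditioning and estimates the conditional characteristic functions of the summands. It then proves a law of large numbers for these functions, through the Poisson equation and a martingale decomposition. Finally it removes a truncation, separately for $\alpha<1$, $\alpha=1$ and $\alpha>1$.

Here we use instead the inequality
\begin{equation}\label{eq:intro}
\Big|\bE\, e^{i(f(X_1)+\dots+f(X_n))}-\big(\bE\, e^{if(X_0)}\big)^n\Big|
\le \frac{n}{1-a}\,\|g\|_2\,\big\|P|g|\big\|_2,\qquad g=e^{if}-1,
\end{equation}
where $a<1$ is the norm of $P$ on centered functions. Its proof is a recursion of a few lines. When $f$ is a normalized heavy-tailed summand, $\|g\|_2=O(n^{-1/2})$, and the $2$-U.I. condition gives $\|P|g|\|_2=o(n^{-1/2})$. So the right-hand side tends to zero, and the limit is the one known for independent summands.

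The ideas behind this argument have the following sources. The observation that the $2$-U.I. condition makes $\|Pg\|_2$ smaller than $n^{-1/2}$ is due to \cite{EJV}; we reach it more directly. The operator $u\mapsto P(e^{if}u)$ is that of Nagaev's spectral method \cite{Na57}. The closest relative of \eqref{eq:intro} known to us is a result of Hennion and Herv\'e \cite[Proposition III.1]{HH08}, who compare the leading eigenvalue of such an operator with the characteristic function of one summand. Our identity \eqref{eq:step} is a finite-time version of their computation, with no eigenvalue to construct. Telescoping estimates of characteristic functions of dependent sums are also classical; see Newman \cite{Ne80} and Tikhomirov \cite{Ti80}.

Section \ref{SecPrel} fixes the notation and Section \ref{SecResults} states the results. Theorem \ref{TheMain} is the main theorem of \cite{EJV} in a stronger form, and Theorem \ref{TheMix} extends their second limit theorem, on hyperbounded operators. One assertion of \cite{EJV}, for $\alpha=1$, is false as stated, even for independent summands. Section \ref{SecExamples} shows this, and our theorems contain the exact correction. The proofs are in Section \ref{SecProofs}, and the Appendix recalls the independent case.

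We quote \cite{EJV} in its arXiv version of August 2018. According to \cite[Section 3]{CL22}, the journal version covers $\rho$-mixing chains, and so does Theorem \ref{TheMain}. We have not consulted that version, which may contain some of our improvements of the statement. The contribution claimed here is the proof.

\section{Preliminaries}\label{SecPrel}

\subsection{Transition operator}

Throughout, $\{X_n\}_{n\ge0}$ is a stationary Markov chain on a measurable space $(\GS,\cS)$, with marginal law $\pi$ and transition kernel $P(x,dy)$. We put $\cF_n=\sigma(X_0,\dots,X_n)$ and
\[
Pf(x)=\int f(y)\,P(x,dy),\qquad \pi(f)=\int f\,d\pi,\qquad f^\circ=f-\pi(f).
\]
The norm of $L^p(\pi)$ is denoted by $\|\cdot\|_p$. The operator $P$ is a positive contraction of each $L^p(\pi)$, and
\[
|Pf|\le P|f|,\qquad \pi(Pf)=\pi(f),\qquad (Pf)^\circ=P(f^\circ),\qquad \|f^\circ\|_2\le\|f\|_2 .
\]

\subsection{$2$-U.I. condition}

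The operator $P$ is \emph{$2$-U.I.} if the family $\{|Pf|^2\,;\,\|f\|_2\le1\}$ is uniformly integrable with respect to $\pi$. It is \emph{hyperbounded} if it is bounded from $L^2(\pi)$ to $L^q(\pi)$ for some $q>2$. In the latter case the family above is bounded in $L^{q/2}(\pi)$, so $P$ is $2$-U.I.

\subsection{$L^2$-spectral gap and strong mixing}

Let
\[
\rho_m=\sup\{\|P^mf\|_2\,;\,\pi(f)=0,\ \|f\|_2\le1\},\qquad K=\sum_{m=0}^\infty\rho_m .
\]
Real and complex functions give the same supremum, because $P$ acts separately on real and imaginary parts. An \emph{$L^2$-spectral gap} means that $\rho_1\le a<1$, and then $K\le1/(1-a)$. More generally, $\rho_{k+m}\le\rho_k\rho_m$, so $K<\infty$ as soon as $\rho_m<1$ for one $m$. This is the $\rho$-mixing property of the chain.

If the chain is \emph{strongly mixing}, then
\[
\eta_m=\sup_{C,D\in\cS}\big|\bP(X_0\in C,\,X_m\in D)-\pi(C)\pi(D)\big|\longrightarrow0 .
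\]
For Theorem \ref{TheMix} only, we need the standard inequality for bounded real functions $s$ and $f$ (see \cite[Section 27, Lemma 2]{Bi95}):
\begin{equation}\label{eq:cov}
\big|\mathrm{Cov}\big(s(X_0),f(X_m)\big)\big|\le4\eta_m\|s\|_\infty\|f\|_\infty .
\end{equation}

\subsection{Stable limits}

Fix $\alpha\in(0,2)$ and $c_+,c_-\ge0$ with $c_0=c_++c_->0$. We consider a measurable function $\Psi:\GS\to\GR$ and numbers $B_n\to\infty$ such that
\begin{equation}\label{eq:tails}
\pi(|\Psi|>t)=t^{-\alpha}\ell(t),\qquad
\lim_{t\to\infty}\frac{\pi(\pm\Psi>t)}{\pi(|\Psi|>t)}=\frac{c_\pm}{c_0},\qquad
\frac{n\,\ell(B_n)}{B_n^\alpha}\to c_0,
\end{equation}
with $\ell$ slowly varying. Since $t^{2-\alpha}\ell(t)\to\infty$, we have $n/B_n^2\to0$. By Karamata's theorem \cite[Theorem 1.5.11]{BGT87} and integration by parts, for $h>0$ and $0\le q<\alpha<p$,
\begin{equation}\label{eq:kar}
\frac{n}{B_n^p}\,\pi\big(|\Psi|^p\Idn_{\{|\Psi|\le hB_n\}}\big)\to\frac{\alpha c_0\,h^{p-\alpha}}{p-\alpha},
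\qquad
\frac{n}{B_n^q}\,\pi\big(|\Psi|^q\Idn_{\{|\Psi|>hB_n\}}\big)\to\frac{\alpha c_0\,h^{q-\alpha}}{\alpha-q}.
\end{equation}

Let $\nu$ be the L\'evy measure with $\nu(x,\infty)=c_+x^{-\alpha}$ and $\nu(-\infty,-x)=c_-x^{-\alpha}$ for $x>0$. Put
\begin{equation}\label{eq:center}
\tau(x)=\begin{cases}0,&\alpha<1,\\ x\Idn_{\{|x|\le1\}},&\alpha=1,\\ x,&\alpha>1,\end{cases}
\qquad\qquad
A_n=\begin{cases}0,&\alpha<1,\\ n\,\pi\big(\Psi\Idn_{\{|\Psi|\le B_n\}}\big),&\alpha=1,\\ n\,\pi(\Psi),&\alpha>1,\end{cases}
\end{equation}
and define the stable law $\mu_\alpha$ by
\[
\hat\mu_\alpha(\theta)=\exp\int\big(e^{i\theta x}-1-i\theta\tau(x)\big)\,\nu(dx).
\]
These are the laws $\mu_\alpha$ of \cite{EJV}, except that for $\alpha=1$ we also allow $c_+\ne c_-$. The classical limit theorem for \emph{independent} summands with law $\pi\circ\Psi^{-1}$ (see \cite[Section XVII.5]{Fe71} or the Appendix) states that \eqref{eq:tails} implies
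\begin{equation}\label{eq:iid}
e^{-i\theta A_n/B_n}\,\big(\pi(e^{i\theta\Psi/B_n})\big)^n\longrightarrow\hat\mu_\alpha(\theta),\qquad\theta\in\GR .
\end{equation}

\section{Results}\label{SecResults}

Write $S_n=\Psi(X_1)+\dots+\Psi(X_n)$.

\begin{theorem}\label{TheMain}
Suppose that $P$ is $2$-U.I. and has an $L^2$-spectral gap (or, more generally, that $P$ is $2$-U.I. and $K<\infty$). Let $\Psi$ and $B_n$ satisfy \eqref{eq:tails}, and let $A_n$ be given by \eqref{eq:center}. Then
\begin{equation}\label{eq:main}
\frac{S_n-A_n}{B_n}\indist\mu_\alpha .
\end{equation}
Moreover, the following statements hold.
\begin{description}
\item[(i)] If $\alpha\in(0,1)$, then $S_n/B_n\indist\mu_\alpha$. If $\alpha=1$, then $S_n/B_n\indist\mu_1$ if and only if
\begin{equation}\label{eq:one}
\frac{n}{B_n}\,\pi\big(\Psi\Idn_{\{|\Psi|\le B_n\}}\big)\longrightarrow0 .
\end{equation}
\item[(ii)] If $\alpha\in(1,2)$, then
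\[
\frac1{B_n}\sum_{j=1}^n\Big(\Psi(X_j)-\bE\big(\Psi(X_j)\,\big|\,\cF_{j-1}\big)\Big)\indist\mu_\alpha .
\]
\end{description}
\end{theorem}

\begin{remarks}
\leavevmode
\begin{enumerate}
\item For $\alpha\ne1$, statements (i) and (ii) are those of \cite[Theorem 3.1]{EJV}. For $\alpha>1$, the deterministic centering in \eqref{eq:main} is obtained there only for hyperbounded $P$.
\item For $\alpha=1$, the convergence $S_n/B_n\indist\mu_1$ is asserted in \cite{EJV} whenever $c_+=c_-$. This does not suffice; see Section \ref{SecExamples}. Condition \eqref{eq:one} holds, for instance, if $\pi\circ\Psi^{-1}$ is symmetric. It does not involve $P$, so the assertion is true for the chain exactly when it is true for independent summands.
\end{enumerate}
\end{remarks}

The second result contains \cite[Theorem 3.4]{EJV}, with the same correction for $\alpha=1$. That theorem assumes hyperboundedness and strong mixing at a geometric rate.

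\begin{theorem}\label{TheMix}
If $P$ is $2$-U.I. and the chain is strongly mixing, at any rate, then all conclusions of Theorem \ref{TheMain} hold for $\Psi$ and $B_n$ satisfying \eqref{eq:tails}.
\end{theorem}

\section{Examples}\label{SecExamples}

In both examples $\GS=\GR$ and $P(x,\cdot)=\pi$, so the $X_n$ are independent. Then $Pf=\pi(f)$, hence $P$ is hyperbounded and $\rho_1=0$.

\begin{example}
Let $\pi$ be the standard Cauchy law and $\Psi(x)=x+1$. Then \eqref{eq:tails} holds with $\alpha=1$, $B_n=n$ and $c_+=c_-=\lim_{t\to\infty}t\,\pi((t,\infty))$. For every $n$ the variable $S_n/n$ has the law of $X_0+1$, whereas $\mu_1$ is symmetric about zero. So the hypotheses of \cite[Theorem 3.1(i)]{EJV} hold and the conclusion fails. The argument given there disposes of the centering terms coming from $h'B_n<|\Psi|\le hB_n$, but leaves those from $|\Psi|\le h'B_n$ unestimated.
\end{example}

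\begin{example}
A constant shift of the limit does not repair the statement. Let $\Psi(x)=x$, and choose $\pi$ with
\[
\pi(\Psi>t)=\frac1t\Big(1+\frac1{\ln t}\Big),\qquad \pi(\Psi<-t)=\frac1t,\qquad t\ge10 .
\]
Then \eqref{eq:tails} holds with $\alpha=1$, $c_+=c_-=1$ and $B_n=n$. Integration by parts gives $A_n/B_n=\ln\ln n+O(1)$. By \eqref{eq:iid}, $S_n/B_n\to+\infty$ in probability.
\end{example}

\section{Proofs}\label{SecProofs}

\subsection{Two auxiliary results}

The $2$-U.I. condition enters only through the following lemma.

\begin{lemma}\label{LemUI}
Let $P$ be $2$-U.I. If $\sup_n\|f_n\|_2<\infty$ and $f_n\to0$ in $\pi$-measure, then $\|Pf_n\|_2\to0$.
\end{lemma}

\begin{proof}
A sequence bounded in $L^2$ is uniformly integrable, so $\|Pf_n\|_1\le\|f_n\|_1\to0$. Hence $|Pf_n|^2\to0$ in measure. This sequence is uniformly integrable by assumption, so its integrals tend to zero.
\end{proof}

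The next proposition is the comparison inequality. With $K\le1/(1-a)$ it gives \eqref{eq:intro}.

\begin{proposition}\label{PropComp}
Suppose that $K<\infty$. Let $f:\GS\to\GR$ be measurable, $g=e^{if}-1$ and $\lambda=\pi(e^{if})$. Then
\[
\Big|\bE\,e^{i(f(X_1)+\dots+f(X_n))}-\lambda^n\Big|\le Kn\,\|g\|_2\,\big\|P|g|\big\|_2 .
\]
\end{proposition}

\begin{proof}
Put $u_0=1$ and $u_{k+1}=P(e^{if}u_k)$. Then $|u_k|\le1$, and by the Markov property the expectation to be estimated is $\pi(u_n)$. Since $u_{k+1}=Pu_k+P(gu_k)$, we have
\[
u_{k+1}^\circ=Pu_k^\circ+r_k,\qquad\text{where } r_k=\big(P(gu_k)\big)^\circ,\qquad \|r_k\|_2\le\|P(gu_k)\|_2\le\big\|P|g|\big\|_2 .
\]
As $u_0^\circ=0$, iteration gives $u_k^\circ=\sum_{m=0}^{k-1}P^mr_{k-1-m}$. The functions $r_k$ are centered, so
\[
\|u_k^\circ\|_2\le K\big\|P|g|\big\|_2 .
\]
On the other hand $\pi(u_{k+1})=\pi(e^{if}u_k)$ and $\pi(u_k^\circ)=0$, hence
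\begin{equation}\label{eq:step}
\pi(u_{k+1})-\lambda\,\pi(u_k)=\pi(e^{if}u_k^\circ)=\pi(g\,u_k^\circ).
\end{equation}
It follows that $\pi(u_n)-\lambda^n=\sum_{k=0}^{n-1}\lambda^{n-1-k}\,\pi(g\,u_k^\circ)$. By $|\lambda|\le1$ and the Cauchy--Schwarz inequality, each of the $n$ terms has modulus at most $K\|g\|_2\|P|g|\|_2$.
\end{proof}

\subsection{Proof of Theorem \ref{TheMain}}

Let $w_n=\min(1,|\Psi|/B_n)$. By \eqref{eq:kar} with $h=1$, $p=2$ and $q=0$, the functions $\sqrt n\,w_n$ are bounded in $L^2(\pi)$. They tend to zero pointwise, because $\sqrt n/B_n\to0$. Thus, by Lemma \ref{LemUI},
\begin{equation}\label{eq:key}
\sqrt n\,\|w_n\|_2=O(1),\qquad \sqrt n\,\|Pw_n\|_2\to0 .
\end{equation}
Apply Proposition \ref{PropComp} to $f=\theta\Psi/B_n$. Here $|g|\le\min(2,|f|)\le(2+|\theta|)w_n$, so
\[
\Big|\bE\,e^{i\theta S_n/B_n}-\big(\pi(e^{i\theta\Psi/B_n})\big)^n\Big|\le K(2+|\theta|)^2\,n\,\|w_n\|_2\,\|Pw_n\|_2\longrightarrow0 .
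\]
Together with \eqref{eq:iid} and L\'evy's continuity theorem, this proves \eqref{eq:main}.

\medskip\noindent\emph{Statement (i).} If $\alpha<1$, or if $\alpha=1$ and \eqref{eq:one} holds, then $A_n/B_n\to0$ and \eqref{eq:main} gives the claim. Conversely, let $\alpha=1$ and $S_n/B_n\indist\mu_1$. By \eqref{eq:main} and tightness, $A_n/B_n$ is bounded. Translation by any of its limit points leaves $\mu_1$ invariant, so $A_n/B_n\to0$.

\medskip\noindent\emph{Statement (ii).} Let $\alpha>1$. The conditional centering differs from $A_n$ by
\[
R_n=\sum_{j=1}^n\bE\big(\Psi(X_j)\,\big|\,\cF_{j-1}\big)-n\,\pi(\Psi)=\sum_{j=0}^{n-1}(P\Psi)^\circ(X_j).
\]
By \eqref{eq:main}, it suffices to show that $\bE|R_n|/B_n\to0$. For real $F\in L^2(\pi)$, the covariance of $F(X_j)$ and $F(X_{j+m})$ is $\pi(F^\circ P^mF^\circ)$, of modulus at most $\rho_m\|F\|_2^2$. Hence
\[
\bE\Big(\sum_{j=0}^{n-1}F^\circ(X_j)\Big)^2\le2Kn\,\|F\|_2^2 .
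\]
Fix $h\ge1$ and split $\Psi=\Psi'+\Psi''$, where $\Psi'=\Psi\Idn_{\{|\Psi|\le hB_n\}}$. Then $|\Psi'|\le hB_nw_n$. We use the last display for $F=P\Psi'$, and the triangle inequality in $L^1$ for $P\Psi''$:
\[
\frac{\bE|R_n|}{B_n}\le h\sqrt{2Kn}\,\|Pw_n\|_2+\frac{2n}{B_n}\,\|\Psi''\|_1 .
\]
By \eqref{eq:key} and by \eqref{eq:kar} with $q=1$, the right-hand side tends to $2\alpha c_0h^{1-\alpha}/(\alpha-1)$. Letting $h\to\infty$ completes the proof. \qed

\subsection{Proof of Theorem \ref{TheMix}}

It is enough to show that $\rho_m\to0$, since then $K<\infty$. This is known from the spectral theory of Gl\"uck \cite{Gl20} and Cohen and Lin \cite[Section 3]{CL22}, but under strong mixing it follows directly from Lemma \ref{LemUI}.

For bounded real $f$, inequality \eqref{eq:cov} with $s=\operatorname{sign}(P^mf^\circ)$ reads $\|P^mf^\circ\|_1\le4\eta_m\|f\|_\infty$. Choose real functions $f_m$ with $\pi(f_m)=0$, $\|f_m\|_2\le1$ and $\|P^{m+1}f_m\|_2\ge\rho_{m+1}/2$. Split $f_m$ at a level $M>0$. Since $\|f_m\Idn_{\{|f_m|>M\}}\|_1\le1/M$, we obtain
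\[
\|P^mf_m\|_1\le4M\eta_m+\frac2M .
\]
As $M$ is arbitrary, $P^mf_m\to0$ in $L^1$. This sequence is bounded in $L^2$, so Lemma \ref{LemUI} gives $\|P^{m+1}f_m\|_2\to0$. Hence $\rho_{m+1}\to0$. \qed

\section*{Appendix: The independent case}

We recall the textbook proof of \eqref{eq:iid}, so that the constants can be checked. Fix $\theta$ and put
\[
\phi(x)=e^{i\theta x}-1-i\theta\tau(x),\qquad \nu_n=n\,\pi\circ(\Psi/B_n)^{-1},\qquad \lambda_n=\pi(e^{i\theta\Psi/B_n}).
\]
By \eqref{eq:tails}, $\nu_n\to\nu$ weakly on every set $\{\varepsilon<|x|\le h\}$ with $\varepsilon>0$. On such a set $\phi$ is bounded and $\nu$-a.e.\ continuous. Also $\phi(x)=O(|x|^p)$ at zero and $\phi(x)=O(|x|^q)$ at infinity, where $(p,q)$ equals $(1,0)$, $(2,0)$, $(2,1)$ for $\alpha<1$, $\alpha=1$, $\alpha>1$, respectively. By \eqref{eq:kar}, the contribution of the complementary set to $\int\phi\,d\nu_n$ vanishes when $n\to\infty$ and then $\varepsilon\to0$, $h\to\infty$. Therefore
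\[
n(\lambda_n-1)-i\theta A_n/B_n=\int\phi\,d\nu_n\longrightarrow\int\phi\,d\nu .
\]
Finally, $|\lambda_n^n-e^{n(\lambda_n-1)}|\le n|\lambda_n-1|^2\le(2+|\theta|)^2\|\sqrt n\,w_n\|_1^2$. This tends to zero, because $\sqrt n\,w_n$ is bounded in $L^2$ and tends to zero pointwise.

\begin{thebibliography}{99}

\bibitem{Bi95}
P.~Billingsley.
\newblock {\em Probability and Measure}. Third edition.
\newblock Wiley, New York, 1995.

\bibitem{BGT87}
N.H. Bingham, C.M. Goldie, and J.L. Teugels.
\newblock {\em Regular Variation}.
\newblock Cambridge Univ. Press, Cambridge, 1987.

\bibitem{CM14}
P.~Cattiaux and M.~Manou-Abi.
\newblock Limit theorems for some functionals with heavy tails of a discrete time Markov chain.
\newblock {\em ESAIM Probab. Stat.}, 18:468--482, 2014.

\bibitem{CL22}
G.~Cohen and M.~Lin.
\newblock $L^2$-quasi-compact and hyperbounded Markov operators.
\newblock arXiv:2206.08003, 2022.

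\bibitem{DJ89}
M.~Denker and A.~Jakubowski.
\newblock Stable limit distributions for strongly mixing sequences.
\newblock {\em Statist. Probab. Lett.}, 8:477--483, 1989.

\bibitem{EJV}
M.~El Machkouri, A.~Jakubowski, and D.~Voln\'y.
\newblock Stable limits for Markov chains via the Principle of Conditioning.
\newblock arXiv:1808.04329, 2018. Journal version: {\em Stochastic Process. Appl.}, 130:1853--1878, 2020.

\bibitem{Fe71}
W.~Feller.
\newblock {\em An Introduction to Probability Theory and Its Applications, Vol. II}. Second edition.
\newblock Wiley, New York, 1971.

\bibitem{Gl20}
J.~Gl\"uck.
\newblock Spectral gaps for hyperbounded operators.
\newblock {\em Adv. Math.}, 362:106958, 2020.

\bibitem{HH08}
H.~Hennion and L.~Herv\'e.
\newblock Stable laws and products of positive random matrices.
\newblock {\em J. Theoret. Probab.}, 21:966--981, 2008. arXiv:0801.3780.

\bibitem{JKO09}
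M.~Jara, T.~Komorowski, and S.~Olla.
\newblock Limit theorems for additive functionals of a Markov chain.
\newblock {\em Ann. Appl. Probab.}, 19:2270--2300, 2009.

\bibitem{Na57}
S.V. Nagaev.
\newblock Some limit theorems for stationary Markov chains.
\newblock {\em Theory Probab. Appl.}, 2:378--406, 1957.

\bibitem{Ne80}
C.M. Newman.
\newblock Normal fluctuations and the FKG inequalities.
\newblock {\em Comm. Math. Phys.}, 74:119--128, 1980.

\bibitem{Ti80}
A.N. Tikhomirov.
\newblock On the convergence rate in the central limit theorem for weakly dependent random variables.
\newblock {\em Theory Probab. Appl.}, 25:790--809, 1980.

\bibitem{TK10}
M.~Tyran-Kami\'nska.
\newblock Convergence to L\'evy stable processes under some weak dependence conditions.
\newblock {\em Stochastic Process. Appl.}, 120:1629--1650, 2010.

\bibitem{Wu00}
L.~Wu.
\newblock Uniformly integrable operators and large deviations for Markov processes.
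\newblock {\em J. Funct. Anal.}, 172:301--376, 2000.

\end{thebibliography}

\end{document}
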